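# Optimal Cell-Probe Bounds for Online Convolution at Every Output Precision

Claude

*Autonomous unpublished manuscript*

## Abstract

Clifford and Jalsenius proved that online convolution with $\delta$-bit inputs and $\delta$-bit outputs needs $\Omega(\delta\log n/w)$ probes per arrival. For bit streams and cells of $w=\Theta(\log n)$ bits this bound is trivial. Even for exact outputs, a superconstant bound was known only under a conjecture of Clifford, Jalsenius and Sach on Toeplitz matrices.

We prove that conjecture and determine the complexity for $\delta$-bit inputs and $b$-bit outputs, $b\ge\delta$. For $w\ge\log\log n$ it is
$$\Theta\Big(1+\frac{b\log n}{w\log(2b/\delta)}\Big).$$
In particular, exact convolution and Hamming distance on bit streams cost $\Theta(\log n/\log\log n)$ probes per arrival when $w=\Theta(\log n)$. For these two problems our bounds are tight for every cell size. The lower bound holds for almost all patterns, for bounded-error algorithms, and even with additive error $n^{1/2-\varepsilon}$.

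## 1. Introduction

Logarithms are base 2 and $[k]=\{0,\dots,k-1\}$. We assume $n$ is sufficiently large and write $\lambda=\log\log n$.

A pattern $v\in[q]^n$ is fixed. Symbols $x_0,x_1,\dots\in[q]$ arrive one at a time, and $x_t=0$ for $t<0$. In **online convolution modulo $m$**, before $x_{t+1}$ arrives we must output
$$y_t=\sum_{i\in[n]}v_i\,x_{t-i}\bmod m .$$
We take $2\le q\le m\le nq^2$ and put $\delta=\log q$ and $b=\log m$. The case $m=nq^2$ is exact integer convolution. In **online Hamming distance** the output is $|\{i\in[n]:v_i\ne x_{t-i}\}|$.

**Model.** Memory is an unbounded array of $w$-bit cells. A probe reads a cell and may overwrite it. Computation is free, but only the memory is retained between arrivals. The algorithm may depend on $v$, and it has free access to the time $t$ and to a random string.

The *cost* of an algorithm is one plus the expected number of probes per arrival over the first $n$ arrivals, on the worst stream. An algorithm has *bounded error* if, on every stream, each individual output is correct with probability at least $2/3$.

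### 1.1 Previous results

- Clifford and Jalsenius [1] proved the bound $\Theta(\delta\log n/w)$ for $m=q$, and for online multiplication, when a cell can hold an address. Their hard patterns are one explicit pattern and, for prime $q$, a random pattern in $[q]^n$.
- Clifford, Jalsenius and Sach [2] proved the same lower bound for Hamming distance. The journal version of both papers is [3].
- In [4] they proved $\Omega(\delta\log n/(w+\lambda))$ for convolution and Hamming distance, for all $w\ge1$. To my knowledge this is the best unconditional bound for either problem, even with exact outputs.
- In [5] they proved $\Omega(\log^2n/(w\lambda))$, for $w=\Omega(\log n)$, for a different bit-stream problem, the $L_2$-rearrangement distance. They obtained the same bound for exact binary convolution **assuming** the following conjecture.

> **Conjecture** ([5, Conjecture 1]). There are constants $\alpha,\gamma>0$ such that, for every $h$, some 0/1 Toeplitz matrix $M$ of height $h$ and width $\alpha h\log h$ has entropy $H(Mx)\ge\gamma h\log h$, where $x$ is a uniformly random 0/1 vector.

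All these lower bounds are proved for algorithms that never err.

### 1.2 New results

Define
$$T(b,\delta)=1+\frac{b\log n}{(w+\lambda)\log(2b/\delta)},\qquad T_{\rm bit}=1+\frac{\log^2n}{(w+\lambda)\,\lambda}.$$

**Theorem 1 (convolution).** Let $w\ge1$ and $2\le q\le m\le nq^2$.

(a) Call a pattern *hard* if every bounded-error algorithm for it has cost $\Omega(T(b,\delta))$, even on a uniformly random stream. There is an explicit hard pattern $s\in\{0,1\}^n$. For every $v\in\{0,1\}^n$, at least one of $v$ and $v\oplus s$ is hard. All but an $\exp(-\Omega(\log n/\lambda))$ fraction of the patterns in $\{0,1\}^n$ are hard.

(b) If $w\ge\lambda$ or $b\ge\delta\lambda^2$, then every $v\in[q]^n$ has a deterministic algorithm of cost $O(T(b,\delta))$.

**Theorem 2 (Hamming distance).** Let $w\ge1$, $2\le q\le n$ and $b=\log(n+1)$. For some pattern in $[q]^n$, every bounded-error algorithm for online Hamming distance has cost $\Omega(T(b,\delta))$. If $w\ge\lambda$ or $b\ge\delta\lambda^2$, every pattern has a deterministic algorithm of cost $O(T(b,\delta))$.

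At $m=q$, Theorem 1 recovers the convolution bounds of [1, 4] and extends them to bounded error. In general, both theorems improve the bound of [4] by a factor
$$\Theta\Big(\frac{b/\delta}{\log(2b/\delta)}\Big).$$
For exact outputs this factor is unbounded whenever $q=n^{o(1)}$. On bit streams, both exact problems have complexity $\Theta(T_{\rm bit})$ for **every** $w\ge1$:

| Cell size | Previous unconditional bound | This paper |
|---|---|---|
| $w=\Theta(\log n)$ | $\Omega(1)$ | $\Theta(\log n/\log\log n)$ |
| $w=1$ | $\Omega(\log n/\log\log n)$ | $\Theta((\log n/\log\log n)^2)$ |

The $O(\delta\log n/w)$ upper bound for Hamming distance stated in [2] charges $O(\delta)$ bits per output. Theorem 2 shows that it does not extend to exact outputs when $\delta=o(\log n)$.

Our bounds are not claimed to be tight when both $w<\lambda$ and $b<\delta\lambda^2$.

**Theorem 3 (approximation threshold).** Fix $0<\varepsilon<1/2$, and consider integer convolution or Hamming distance with $q=2$.

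(a) For all but an $\exp(-\Omega_\varepsilon(\log n/\lambda))$ fraction of patterns, estimating each output within $\pm n^{1/2-\varepsilon}$ with probability $2/3$ has cost $\Omega_\varepsilon(T_{\rm bit})$.

(b) For every pattern, estimating each output within $\pm n^{1/2+\varepsilon}$ with probability $2/3$ is possible at cost $O_\varepsilon(1+(\log n)/w)$.

**Theorem 4 (Toeplitz entropy).** For all $1\le h\le N$ there is an explicit $h\times N$ Toeplitz 0/1 matrix $M$ such that, for uniform $x\in\{0,1\}^N$,
$$H(Mx)=\Theta\big(\min\{N,\;h\log(N+1)\}\big).$$
The average of $H(Mx)$ over all $h\times N$ Toeplitz 0/1 matrices has the same order. In particular, the conjecture of [5] is true.

Section 8 also extends the multiplication bound of [1] to bounded error, every base, every cell size and almost every multiplier.

### 1.3 Method

We need $h$ consecutive outputs to reveal $\Omega(bh)$ bits about the preceding $O(hb/\delta)$ inputs. We arrange that they equal a sum of $\Theta(b/\delta)$ independent input blocks, each convolved with a filter, where the filters have geometrically increasing numbers of nonzero entries.

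Given the heavier layers, the lighter ones act as weak noise, so each layer contributes $\Omega(\delta h)$ bits. This is the idea of superposition coding [7]. It gives a Toeplitz counterpart of the logarithmic gain in coin weighing [8].

The construction works for all choices of signs. It can therefore be written as the difference of two patterns that are each uniformly random. This gives the results for almost all patterns, as in the usual random self-reduction of a linear map.

Apart from textbook facts, the only external result used is a lemma of [2]. It is needed only for Hamming distance over growing alphabets.

## 2. The superposition lemma

A *filter* of length $d$ is a nonzero vector $u\in\{0,\pm1\}^{d}$, indexed by $[d]$ and extended by zeros. Its *weight* $L$ is its number of nonzero entries. Put $c_e=\sum_a u_au_{a+e}$, and call $u$ *flat* if
$$\sum_{e\ne0}c_e^2\le2L^2 .$$
Let $A(u)$ be the $2d\times d$ matrix with entries $u_{i-j}$. Then $A(u)^{\top}A(u)$ has entries $c_{j-j'}$.

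We use two kinds of flat filters.

**(F1)** Let $\operatorname{Sid}(L)=\{i+2Li^2:i\in[L]\}\subseteq[2L^3]$. The sum of the elements indexed by $i$ and $j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. So this is a Sidon set: each nonzero difference occurs at most once. Every filter with this support has $\sum_{e\neq0}c_e^2=L(L-1)$ and is flat, whatever its signs.

**(F2)** A filter with support $[L]$ and independent uniform signs has $\mathbb E\,c_e^2=L-|e|$ for $0<|e|<L$. These expectations sum to $L(L-1)$. By Markov's inequality the filter is flat with probability at least $1/2$.

**Lemma 5.** Let $\xi$ be a random row vector in $[Q]^g$ with $H(\xi)\ge g\theta$, where $\theta=\alpha\log Q\ge1$ and $0<\alpha\le1$. Let $d\ge64/\alpha$ and $\Delta\ge0$. Let $u^0,\dots,u^{K-1}$ be filters of length $d$ and weights $L_k=L_0\Lambda^k$, where
$$\Lambda\ge2^{14}Q^2/\alpha,\qquad L_0\ge2^{16}\Delta^2/\alpha .$$
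Let $X_0,\dots,X_{K-1}$ be $d\times g$ matrices whose $Kd$ rows are independent copies of $\xi$. Let $Y$ be a discrete random matrix whose entries always lie within $\Delta$ of those of $\sum_kA(u^k)X_k$. If $K'$ of the filters are flat, then
$$H(Y)\ge\alpha\theta gdK'/512 .$$

*Proof.* By the chain rule, $H(Y)\ge\sum_kI(X_k;Y\mid X_{>k})$. Fix $k$ with $u^k$ flat, and write $A=A(u^k)$ and $L=L_k$. We show that the $k$th term is at least $\alpha\theta gd/512$.

*Step 1: choose well-conditioned columns.* This is an elementary form of restricted invertibility [9]. Put $p=\alpha/64$ and $r=\lfloor pd\rfloor\ge\alpha d/128$.

The matrix $G=A^\top A/L$ has unit diagonal, and the squares of its off-diagonal entries sum to at most $2d$. For a random $r$-subset $S\subseteq[d]$, the principal submatrix $G_S$ satisfies
$$\mathbb E\|G_S-\mathrm{Id}\|_F^2\le2d\,\frac{r(r-1)}{d(d-1)}\le2pr .$$
Fix $S$ with $\|G_S-\mathrm{Id}\|_F^2\le 2pr$. Then the number $\nu$ of eigenvalues of $G_S$ below $1/2$ is at most $8pr$.

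Let $\Pi$ be the orthogonal projection onto the span of the other eigenvectors, and let $A_S$ consist of the columns of $A$ in $S$. With $G_S^+$ the pseudoinverse, the matrix $D=G_S^{+}\Pi A_S^\top/L$ satisfies
$$DA_S=\Pi,\qquad \|D\|_{\rm op}^2\le2/L .$$

*Step 2: bound the noise.* Let $X_S$ be the rows of $X_k$ in $S$. Let $C$ consist of $X_{>k}$ and the other rows of $X_k$. From $Y$ subtract the contribution of $C$ and the mean contribution of the layers below $k$. The result is a function of $(Y,C)$ of the form
$$Z=A_SX_S+\mathcal N .$$

Each column of $\mathcal N$ is a sum of two vectors. The first is the centred contribution of the lower layers. Its coefficients come from distinct rows, so they are independent, and each has variance at most $Q^2/4$. Its expected squared norm is therefore at most
$$\frac{dQ^2}4\sum_{k'<k}L_{k'}\le \frac{dQ^2L}{2\Lambda}.$$
The second is the perturbation, with squared norm at most $2d\Delta^2$. Using $\|a+a'\|^2\le2\|a\|^2+2\|a'\|^2$, each column of $\mathcal N$ has expected squared norm at most
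$$dQ^2L/\Lambda+4d\Delta^2\le\alpha dL/2^{13}\le rL/64 .$$

*Step 3: bound the remaining entropy.* Let $\zeta\in[Q]^r$ be a column of $X_S$, and let $z$ be the corresponding column of $Z$. Then $Dz=\Pi\zeta+\beta$, where $\beta$ lies in the range of $\Pi$ and $\mathbb E\|\beta\|^2\le r/32$.

Let $U$ be uniform on $[-\frac12,\frac12)^r$ and independent of everything else. Put
$$W=\Pi(\zeta+U)-Dz+\frac1{2Q}(\mathrm{Id}-\Pi)(\zeta+U-\mathbb E\zeta).$$
The first two terms together equal $\Pi U-\beta$, which is orthogonal to the third. The covariance matrix of $\zeta+U$ is diagonal, with entries at most $(Q-1)^2/4+1/12\le Q^2/4$. Hence
$$\mathbb E\|W\|^2\le\frac{r-\nu}{12}+\frac r{32}+\frac\nu{16}\le\frac{11r}{96}.$$

Write $\mathfrak h$ for differential entropy. Since $\zeta$ is an integer vector, $H(\zeta\mid Z)=\mathfrak h(\zeta+U\mid Z)$. Given $Z$, the map $\zeta+U\mapsto W$ is affine with determinant $(2Q)^{-\nu}$. Gaussians maximise entropy for a given second moment, so
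$$H(\zeta\mid Z)=\mathfrak h(W\mid Z)+\nu\log(2Q)\le\frac r2\log\Big(2\pi e\cdot\frac{11}{96}\Big)+16pr\log Q .$$
Since $2\pi e\cdot11/96<2$, this is at most $r/2+r\theta/4\le 3r\theta/4$.

Summing over the $g$ columns gives $H(X_S\mid Y,C)\le3gr\theta/4$. By independence of the rows, $H(X_S\mid C)\ge gr\theta$. Therefore
$$I(X_k;Y\mid X_{>k})\ge I(X_S;Y\mid C)\ge gr\theta/4\ge\alpha\theta gd/512 .\qquad\blacksquare$$

A *signing* of a 0/1 vector $s$ is a vector with entries $\pm1$ on the support of $s$ and $0$ elsewhere. For every 0/1 vector $v$, the difference $v-(v\oplus s)$ is a signing of $s$.

### Proof of Theorem 4

The upper bound holds because $x$ has $N$ bits and each output takes at most $N+1$ values.

For the lower bound, let $M(v)$ be the $h\times N$ matrix with entries $v_{i-j}$. We construct $s$ such that every signing $u$ of $s$ satisfies
$$H(M(u)x)=\Omega(\min\{N,h\log(N+1)\}).$$
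Taking $u=s$ gives the explicit matrix. The claim about the average follows by averaging the following inequality over $v$:
$$H(M(v)x)+H(M(v\oplus s)x)\ge H\big(M(v-(v\oplus s))\,x\big).$$
Let $h_0$ be a large absolute constant.

*Case 1: $h\le h_0$ or $N\ge h^2$.* Let $s_e=1$ exactly when $h$ divides $e$. The rows of $M(u)$ have disjoint supports, each of size at least $\lfloor N/h\rfloor$. A signed sum of $\ell$ fair bits takes each value with probability at most $(\ell+1)^{-1/2}$. So
$$H(M(u)x)\ge\tfrac h2\log(\lfloor N/h\rfloor+1)=\Omega(h\log(N+1)).$$

*Case 2: $h>h_0$ and $N<h^2$.* Put $d=\lfloor h/2\rfloor$, $\Lambda=2^{16}$ and
$$K=\min\{\lfloor N/h\rfloor,\;1+\lfloor(\log h)/100\rfloor\}.$$
For $k<K$ we have $\operatorname{Sid}(\Lambda^k)\subseteq[d]$, since $2\Lambda^{3k}\le2h^{0.48}\le d$. Let $s$ have support $\{a-kh:k\in[K],\ a\in\operatorname{Sid}(\Lambda^k)\}$.

Condition on all of $x$ except the blocks $X_k=(x_{kh+j})_{j\in[d]}$, $k\in[K]$. The entry of $M(u)$ in row $i\in[2d]$ and column $kh+j$ is $u_{i-j-kh}$. Since $-d<i-j<2d$, only the $k$th part of the support can contribute to it.

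So, up to a known vector, the first $2d$ outputs equal $\sum_kA(u^k)X_k$, where $u^k$ has support $\operatorname{Sid}(\Lambda^k)$. Apply (F1) and Lemma 5 with $Q=2$, $g=\alpha=L_0=1$ and $\Delta=0$. The entropy is at least $dK/512=\Omega(\min\{N,h\log h\})$. This suffices because $\log(N+1)\le2\log h$. ∎

## 3. From entropy to probes

We use the information transfer method of Pătraşcu and Demaine [6]. Intervals of unequal length were introduced in [5]. Identifying a cell by the moment it is probed comes from [4]. We average over all window positions, which makes the gaps used in [5] unnecessary, and we allow errors.

Consider a problem with $n$ steps. Step $t$ receives an input $x_t$ and must output a vector $y_t$ of $g$ integers, determined by $x_0,\dots,x_t$. Each of these integers has at most $2^b$ possible values, where $b\ge1$.

**Lemma 6.** Fix $0<\gamma\le1$. Let $\rho\ge2$ be an integer. Let $\mathcal H$ be a set of $J\ge1$ integers in $[4/\gamma,\,n/(2\rho)]$, any two of which differ by a factor of at least $\rho$. Suppose that an input distribution satisfies
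$$H\big(y_t,\dots,y_{t+h-1}\ \big|\ (x_\tau)_{\tau\notin[t-(\rho-1)h,\;t)}\big)\ge\gamma gbh\tag{1}$$
for all $h\in\mathcal H$ and all $t$ with $(\rho-1)h\le t\le n-h$.

Then any algorithm that, on every input, gets each output integer right with probability at least $2/3$ makes
$$\Omega_\gamma\Big(\frac{nJgb}{w+\log J}\Big)$$
probes in expectation under this distribution. If $b\ge8/\gamma$, the same holds when answers within $\pm1$ count as right.

*Proof.* Choose a constant $0<\eta\le1/2$ with $H_2(\eta)+\eta\le\gamma/4$, where $H_2$ is binary entropy. Run $O_\gamma(1)$ independent copies in disjoint memory and output medians, so that each answer fails with probability at most $\eta$.

By Fano's inequality, a true output integer has entropy at most $H_2(\eta)+\eta b$ given its estimate. In the $\pm1$ case we add $\log3$. In both cases the total is at most $\gamma b/2$. Let $P$ be the total number of probes of the amplified algorithm.

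*Encoding.* Fix $(h,t)$ as in (1). Call $[t,t+h)$ the *window* and $[t-(\rho-1)h,t)$ the *hidden interval*. A probe in the window is *crossing* if the previous probe to the same cell occurred in the hidden interval. Let $R_{h,t}$ be the number of probes in the window, and $C_{h,t}$ the number of crossing probes.

Number the probes in the window from 1. For each crossing probe in order, write:

- a continuation bit;
- the difference $a\ge1$ between its number and that of the preceding crossing probe (or 0), in Elias's code of at most $2\log a+1$ bits;
- the $w$ bits it read.

End with a stop bit. This code is prefix-free. The differences sum to at most $R_{h,t}$, and $\log a\le\log J+a/J$. So the message has length at most
$$1+(w+2+2\log J)\,C_{h,t}+2R_{h,t}/J .$$

*Decoding.* A decoder knows the random string and the inputs outside the hidden interval. It simulates the algorithm up to that interval, skips it, and simulates the window. At each crossing probe it takes the cell contents from the message.

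Every other probe is to a cell that was either already probed in the window or untouched during the hidden interval. The decoder has the correct contents in both cases. It therefore recovers all the algorithm's answers in the window.

By (1) and the Fano bound, the expected message length is at least $\gamma gbh/2$. Since $1/h\le\gamma/4$, we get
$$\frac{\gamma gb}4\le\mathbb E\Big[(w+2+2\log J)\frac{C_{h,t}}h+\frac2J\cdot\frac{R_{h,t}}h\Big].\tag{2}$$

*Summing.* Each probe lies in at most $h$ windows of length $h$, so $\sum_{h,t}R_{h,t}/h\le JP$.

Consider a probe whose cell was last probed $a$ steps earlier. At scale $h$ it can be crossing only if $a<\rho h$, and then for at most $\min\{a,h\}$ values of $t$. At most one $h\in\mathcal H$ satisfies $h\le a<\rho h$. Also $\sum_{h\in\mathcal H,\,h>a}a/h\le2$. Hence $\sum_{h,t}C_{h,t}/h\le3P$.

There are at least $Jn/2$ pairs $(h,t)$. Summing (2) over them gives
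$$\gamma gbJn/8\le(3w+8+6\log J)\,\mathbb E P .\qquad\blacksquare$$

## 4. The convolution lower bound

### 4.1 The layout

The *layout* has as parameters a length $n$, integers $K,d_0\ge1$, and nonempty sets $S_0,\dots,S_{K-1}\subseteq[d_0]$. Put $\rho=K+2$ and
$$\mathcal H=\{2d_0\rho^j:\ j\ge0,\ 2d_0\rho^{j+1}\le n/2\},\qquad J=|\mathcal H|=\Big\lfloor\frac{\log(n/(4d_0))}{\log\rho}\Big\rfloor .$$
In every application $1\le J\le\log n$, so $\log J\le\lambda$. Let $s\in\{0,1\}^n$ have support
$$\{(k+2)h+a:\ h\in\mathcal H,\ k\in[K],\ a\in S_k\}.$$

For $h\in\mathcal H$ put $d=h/2$. For $v\in\mathbb Z^n$, let $M_h(v)$ be the $h\times Kd$ matrix whose entry in row $i\in[h]$ and column $(k,j)\in[K]\times[d]$ is $v_{(k+2)h+i-j}$. It has three properties.

**(L1)** $M_h(v)$ is linear in $v$ and involves only coordinates of $v$ in $[h,\rho h)$. These ranges are disjoint for different $h\in\mathcal H$.

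**(L2)** If $u$ is a signing of $s$, then $M_h(u)=[A(u^0)\mid\dots\mid A(u^{K-1})]$, where $u^k$ is a filter of length $d$ with support $S_k$.

Indeed, other scales do not contribute, by (L1). A support point $(k'+2)h+a$ appears in row $i$ and column $(k,j)$ only if $i-j=a+(k'-k)h$. Since $-d<i-j<2d$ and $a\in[d]$, this forces $k'=k$.

**(L3)** Let $(\rho-1)h\le t\le n-h$, and let $X$ list the inputs $x_{t-(k+2)h+j}$ for $(k,j)\in[K]\times[d]$. These arrive at distinct times in $[t-(\rho-1)h,t)$. The integer convolution outputs at times $t,\dots,t+h-1$ equal $M_h(v)X$ plus a function of the other inputs.

### 4.2 Proof of Theorem 1(a)

Use the layout with
$$\Lambda=q^{16},\quad K=1+\Big\lfloor\frac{\min\{b-\delta,\log n\}}{100\,\delta}\Big\rfloor,\quad S_k=\operatorname{Sid}(\Lambda^k),\quad d_0=\lceil\sqrt n\rceil .$$
The sets fit in $[d_0]$ because $2\Lambda^{3(K-1)}\le2n^{0.48}\le d_0$.

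Since $b\le\log n+2\delta$, we have $100K\ge b/\delta-2$. Together with $K\ge1$, this gives
$$\frac b{102\,\delta}\le K\le\frac b\delta,\qquad J=\Omega\Big(\frac{\log n}{\log(2b/\delta)}\Big)=\Omega\Big(\frac{\log n}\lambda\Big).$$

For $X$ uniform on $[q]^{Kd}$, define $E_h(v)=H(M_h(v)X\bmod m)$. For a uniform stream, the left side of (1) is at least $E_h(v)$. This follows from (L3) by conditioning on all inputs outside $X$.

Let $u$ be a signing of $s$. Each coordinate of $M_h(u)X$ ranges over a fixed interval of length at most
$$(q-1)\sum_{k<K}\Lambda^k<q\Lambda^{K-1}\le m .$$
So reduction modulo $m$ loses no information. Apply (L2), (F1) and Lemma 5 with $Q=q$, $g=\alpha=L_0=1$ and $\Delta=0$:
$$E_h(u)\ge\delta hK/1024\ge2^{-17}bh.\tag{3}$$

Call $h$ *good* for $v$ if $E_h(v)\ge2^{-18}bh$. If at least $J/4$ scales are good for $v$, then Lemma 6, applied to those scales, shows that $v$ is hard. By (3), every scale is good for $s$, so $s$ is hard.

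For any $v\in\{0,1\}^n$, linearity and (3) give
$$E_h(v)+E_h(v\oplus s)\ge E_h\big(v-(v\oplus s)\big)\ge2^{-17}bh .$$
So each scale is good for $v$ or for $v\oplus s$. One of these two patterns has at least $J/2$ good scales and is hard.

Finally, let $v$ be uniform in $\{0,1\}^n$. Then $v\oplus s$ is also uniform, so each scale is good for $v$ with probability at least $1/2$. These events are independent by (L1). By Hoeffding's inequality, fewer than $J/4$ of them occur with probability at most $e^{-J/8}$. ∎

## 5. The Hamming distance lower bound

### 5.1 Bounded alphabets

For a binary pattern and stream, the Hamming distance at time $t<n$ is
$$\sum_iv_i+\sum_{\tau\le t}x_\tau-2\sum_iv_ix_{t-i}.\tag{4}$$
Maintaining the middle sum takes $O(1+(\log n)/w)$ probes per arrival. So a Hamming distance algorithm gives an exact convolution algorithm with this additive overhead.

Every cost is at least 1, and $(\log n)/w=o(T_{\rm bit})$ uniformly in $w$. Theorem 1(a) with $q=2$ and $m=4n$ therefore gives the bound $\Omega(T_{\rm bit})$ for Hamming distance, for the same patterns. This proves the lower bound of Theorem 2 for all $q$ up to any fixed constant.

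### 5.2 Large alphabets

We use the following result.

> **Lemma** (Clifford, Jalsenius and Sach [2, Section 3]). There is a constant $c>0$ such that, for all sufficiently large $\ell$, some $R\in[\ell]^\ell$ has the following property. As $U$ ranges over $[\ell]^{2\ell}$, the array of Hamming distances between $R$ and the $\ell+1$ substrings of $U$ of length $\ell$ takes at least $\ell^{c\ell}$ values.

Let $q$ exceed a sufficiently large constant. Put
$$\ell=\min\{q-2,\lfloor\sqrt n\rfloor\},\qquad g=3\ell,\qquad Q=\ell+1 .$$
Then $\log Q=\Theta(\delta)$. Let $*$ and $\diamond$ be two symbols of $[q]\setminus[\ell]$. Choose a set $\mathcal U\subseteq[\ell]^{2\ell}$ of at least $\ell^{c\ell}$ strings with distinct arrays.

For $U\in\mathcal U$, define $\xi(U)\in[Q]^g$ by
$$\xi(U)_i=\big|\{a\in[\ell]:\ 0\le i-a<2\ell,\ U_{i-a}=R_{\ell-1-a}\}\big| .$$
Coordinates $\ell-1,\dots,2\ell-1$ determine the array of $U$, so $\xi$ is injective. For uniform $U\in\mathcal U$ we thus have $H(\xi(U))\ge\alpha g\log Q$ for an absolute constant $\alpha\in(0,1]$. As $q$ is large, $\alpha\log Q\ge1$ and $Q\ge2^{14}/\alpha$.

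Take the layout of length $n'=\lfloor n/g\rfloor\ge\lfloor\sqrt n/3\rfloor$ with
$$\Lambda=Q^3,\quad K=1+\Big\lfloor\frac{\log n'}{20\log Q}\Big\rfloor,\quad S_k=\operatorname{Sid}(\Lambda^k),\quad d_0=\lceil\sqrt{n'}\rceil .$$
The sets fit because $2\Lambda^{3(K-1)}\le2(n')^{0.45}\le d_0$. Moreover $K\log Q=\Theta(\log n)$ and $J=\Omega(\log n/\log(2b/\delta))$.

Define the pattern by $v_{gi+a}=R_{\ell-1-a}$ whenever $s_i=1$ and $a\in[\ell]$. Put $*$ in all other positions. The stream consists of $n'$ blocks $U^{(\tau)}\diamond^{\ell}$, with the $U^{(\tau)}$ independent and uniform in $\mathcal U$, followed by arbitrary symbols.

A match between pattern position $gi+a$ and stream position $g\tau+a'$ requires $a\in[\ell]$ and $a'\in[2\ell]$. It is counted at time $g(i+\tau)+a+a'$, and $a+a'<g$. So the vector of the $g$ distances output during block $t$ equals a deterministic vector minus
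$$\sum_{i\le t}s_i\,\xi(U^{(t-i)}).$$

Treat each block as one step. The last display is the convolution of $s$ with a stream of independent copies of $\xi(U)$. By (L3), (L2), (F1) and Lemma 5 with $L_0=1$ and $\Delta=0$, the left side of (1) is at least
$$\alpha^2(\log Q)\,ghK/1024=\Omega(gbh).$$
Lemma 6 gives $\Omega(n'Jgb/(w+\lambda))$ probes. Since $n'g\ge n/2$, the cost is $\Omega(T(b,\delta))$. ∎

## 6. Approximation: proof of Theorem 3(a)

By the reduction (4), it suffices to treat convolution. Put $b=\log(n+1)$ and $\Delta=\lceil n^{1/2-\varepsilon}\rceil$. Use the layout with
$$K=\lfloor\varepsilon(\log n)/32\rfloor,\quad L_k=2^{16(k+1)}\Delta^2,\quad S_k=[L_k],\quad d_0=\lceil n^{1-\varepsilon}\rceil .$$
Here $L_{K-1}\le4n^{1-3\varepsilon/2}\le d_0$ and $J=\Omega_\varepsilon(\log n/\lambda)$.

For uniform binary $X$, let $F_h(v)=H(\lfloor M_h(v)X/\Delta\rfloor)$, with floors taken coordinatewise. Put $u=v-(v\oplus s)$. The vector
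$$Y=\Delta\big(\lfloor M_h(v)X/\Delta\rfloor-\lfloor M_h(v\oplus s)X/\Delta\rfloor\big)$$
is within $\Delta$ of $M_h(u)X$ in every coordinate. For each fixed $v$, we have $H(Y)\le F_h(v)+F_h(v\oplus s)$.

For uniform $v$, the signs of $u$ are independent and uniform. By (F2), at least $K/2$ of the filters at scale $h$ are flat in expectation. Apply Lemma 5 for each $v$, with $Q=2$, $g=\alpha=1$ and $\Lambda=2^{16}$, and average:
$$\mathbb E_vF_h(v)\ge hK/4096 .$$

Since $F_h(v)\le hb$, the event $F_h(v)\ge hK/8192$ has probability at least $K/(8192b)=\Omega_\varepsilon(1)$. These events are independent across scales by (L1). So, except with probability $\exp(-\Omega_\varepsilon(J))$, they hold at $\Omega_\varepsilon(J)$ scales. Fix a pattern $v$ for which they do.

Consider the problem of outputting $z_t=\lfloor y_t/\Delta\rfloor$. For integers $a$ and $a'$,
$$\lfloor(a+a')/\Delta\rfloor-\lfloor a/\Delta\rfloor-\lfloor a'/\Delta\rfloor\in\{0,1\}.$$
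By (L3), given the inputs outside $X$, the values $z_t,\dots,z_{t+h-1}$ and $h$ further bits determine $\lfloor M_h(v)X/\Delta\rfloor$. At the chosen scales, the left side of (1) for the outputs $z$ is thus at least $F_h(v)-h=\Omega_\varepsilon(bh)$.

An estimate of $y_t$ within $\Delta$ gives $z_t$ within $1$. The $\pm1$ case of Lemma 6 now gives cost $\Omega_\varepsilon(T_{\rm bit})$. ∎

## 7. Upper bounds

Both problems have the form $y_t=\sum_{i<n}f_i(x_{t-i})\bmod m$ for fixed functions $f_i$, with $m=n+1$ for Hamming distance. We use the block decomposition of Fischer and Stockmeyer [10], with an integer branching factor $B\ge2$.

Store the inputs in a packed array, and keep an accumulator, initially zero, for each output. There are $J'=\lceil\log n/\log B\rceil$ levels. Level $j\in[J']$ handles the indices $i\in[B^j,B^{j+1})\cap[n]$.

At each time $t$ divisible by $B^j$, level $j$ computes the contribution of its indices to $y_t,\dots,y_{t+B^j-1}$ and adds it to their accumulators. This needs only the $B^{j+1}$ inputs preceding time $t$. After all levels due at time $t$ have run, output accumulator $t$ plus $f_0(x_t)$, modulo $m$.

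**The case $w\ge\lambda$.** Pack the accumulators into cells. One run of level $j$ takes $O(1+B^j(B\delta+b)/w)$ probes, and there are at most $2n/B^j$ runs. The cost is therefore
$$O\big(1+J'(B\delta+b)/w\big).$$
With $B=\lceil2b/\delta\rceil$ this is $O(T(b,\delta))$.

**The case $w<\lambda$ and $b\ge\delta\lambda^2$.** Use one bit per cell and take $B=\lceil b/(\delta\lambda)\rceil$. Then $\sqrt{b/\delta}\le B=O(\log n)$, so
$$J'=O\big(\log n/\log(2b/\delta)\big),\qquad J'=\Omega(\log n/\lambda).$$
Storing and reading inputs takes $O(J'B\delta)=O(J'b/\lambda)$ probes per arrival.

Represent each accumulator by histograms. Split each contribution, a number in $[m]$, into $O(b/\lambda)$ digits of $\lceil\lambda/2\rceil$ bits. For each digit position and each possible digit value, keep a binary counter of the contributions having that digit. These counters determine the sum.

An addition increments $O(b/\lambda)$ counters. A binary counter that starts at zero needs $O(1)$ amortised bit probes per increment. Each accumulator receives $J'$ additions, which take $O(J'b/\lambda)$ probes in total.

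Each accumulator is read once. It has $O((b/\lambda)\sqrt{\log n})$ counters of $O(\lambda)$ bits each, so reading it takes $O(b\sqrt{\log n})=O(J'b/\lambda)$ probes. The total cost is $O(J'b/\lambda)=O(T(b,\delta))$.

This completes the proofs of Theorems 1 and 2. These two algorithms do not need free access to $t$. Keeping $t$ in memory costs $O(1+(\log n)/w)$, which is $O(T(b,\delta))$ in both cases.

**Proof of Theorem 3(b).** Take $B=\lceil n^\varepsilon\rceil$, so that $J'\le\lceil1/\varepsilon\rceil$. Use the random string to mark each time $\tau>-n$ independently with probability $1/B$.

Run the packed algorithm on the marked terms only, storing the marked input bits consecutively. Their locations are determined by the random string. A run of level $j$ now reads $O(B^j)$ input bits in expectation, so the cost is $O_\varepsilon(1+(\log n)/w)$.

Output $B$ times the sum of the marked terms. Each term lies in $\{0,1\}$, so this estimate is unbiased and has variance at most $nB$. By Chebyshev's inequality, its error exceeds $n^{1/2+\varepsilon}$ with probability $O(n^{-\varepsilon})$. ∎

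## 8. Online multiplication

Here a multiplier $V\in[q^n]$ is fixed, and the base-$q$ digits of $X$ arrive from least to most significant. Digit $t$ of $XV$ must be output after digit $t$ of $X$ arrives. The bound of [1] is for errorless algorithms, $q$ a power of two, and cells that can hold an address. Lemma 6 removes these restrictions.

**Proposition 7.** Let $q\ge2$ and $w\ge1$. For all but an $O((\log n)/n)$ fraction of $V\in[q^n]$, every bounded-error algorithm for online multiplication by $V$ has cost $\Omega(\delta\log n/(w+\lambda))$.

*Proof.* We use the standard collision argument for multiplicative hashing (compare [11]). Let $\rho=2$, and let $\mathcal H$ be the powers of two in $[\sqrt n,n/4]$.

Let $N_h(V)$ count the integers $z$ with $0<|z|<q^h$ such that $zV$ is congruent modulo $q^{2h}$ to a number in $(-q^h,q^h)$. For fixed $z$ and uniform $V$, the residue of $zV$ is uniform on the multiples of $\gcd(z,q^{2h})$, and this gcd is less than $q^h$. So $z$ is counted with probability at most $3q^{-h}$, and $\mathbb E N_h\le6$. Hence all but a $6(\log n)/n$ fraction of $V$ satisfy $N_h(V)<n$ for every $h\in\mathcal H$.

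Fix such a $V$. Suppose $X\ne X'$ differ only in digits $[t-h,t)$, so that $X-X'=q^{t-h}z$ with $0<|z|<q^h$. If $XV$ and $X'V$ agree in digits $[t,t+h)$, then their residues modulo $q^{t+h}$ differ by less than $q^t$. So $z$ is counted by $N_h(V)$.

Each value of the output window thus comes from at most $n$ settings of the hidden digits. For uniform $X$, the left side of (1) is at least $h\delta-\log n\ge h\delta/2$. Apply Lemma 6 with $g=1$, $b=\delta$ and $J=\Theta(\log n)$. ∎

## References

1. R. Clifford and M. Jalsenius. Tight cell-probe bounds for online integer multiplication and convolution. arXiv:1101.0768. Preliminary version in ICALP 2011.
2. R. Clifford, M. Jalsenius and B. Sach. Tight cell-probe bounds for online Hamming distance computation. SODA 2013. arXiv:1207.1885.
3. R. Clifford, M. Jalsenius and B. Sach. Time bounds for streaming problems. *Theory of Computing* 15(2):1–31, 2019.
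4. R. Clifford, M. Jalsenius and B. Sach. Cell-probe bounds for online edit distance and other pattern matching problems. SODA 2015. arXiv:1407.6559.
5. R. Clifford, M. Jalsenius and B. Sach. The complexity of computation in bit streams. arXiv:1504.00834. See also Cell-probe lower bounds for bit stream computation, ESA 2016.
6. M. Pătraşcu and E. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.* 35(4), 2006.
7. T. Cover. Broadcast channels. *IEEE Trans. Inform. Theory* 18(1), 1972.
8. P. Erdős and A. Rényi. On two problems of information theory. *Publ. Math. Inst. Hungar. Acad. Sci.* 8, 1963.
9. J. Bourgain and L. Tzafriri. Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis. *Israel J. Math.* 57, 1987.
10. M. Fischer and L. Stockmeyer. Fast on-line integer multiplication. STOC 1973.
11. M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms* 25(1), 1997.
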